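\documentclass[journal,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cT}{{\cal T}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cN}{{\cal N}}
\newcommand{\h}{\mathsf{h}}

\begin{document}

\title{Wyner's Asymmetric Model with Coordinated Multi-Point Transmission:
Degrees of Freedom from a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wyner's asymmetric interference network is considered, with each message
stored at no more than $M$ freely chosen transmitters. El Gamal, Annapureddy
and Veeravalli proved that its asymptotic per user degrees of freedom (DoF)
equal $\frac{2M}{2M+1}$. A short, self-contained proof of this theorem is
given. After a rescaling, the sum of the received signals over an interval
depends only on the two transmit signals at its ends and on noise. If a
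message intended for the interval is missing from both ends, one application
of the chain rule shows that the interval loses a degree of freedom. By the
pigeonhole principle, this happens among any $2M+1$ consecutive users. Neither
the reduction to irreducible message assignments nor the network-wide
reconstruction of transmit signals in the earlier proof is needed. The same
argument gives the exact sum DoF for every number of users, and the DoF region
for every message assignment.
\end{abstract}

\section{Introduction}\label{sec:intro}

Base stations that share a message can deliver it to one user and cancel it at
others. This is known as Coordinated Multi-Point (CoMP) transmission. Sharing
uses backhaul capacity, so one would like to know how much interference can be
removed when each message is stored at only $M$ transmitters.

El Gamal, Annapureddy and Veeravalli~\cite{EAV} studied this question for
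several connectivity patterns. Their central result, which we take as the main
theorem of that paper, is a complete answer for Wyner's asymmetric
model~\cite{Wyner}: the asymptotic per user degrees of freedom (DoF) are
\begin{equation}\label{eq:main}
\tau_1(M)=\frac{2M}{2M+1},\qquad M=1,2,\ldots
\end{equation}
\cite[Theorem 7]{EAV}. The hard part is the converse, which must cover every
code and every placement of the messages. In this work, we prove
\eqref{eq:main} with a converse that looks at one message at a time. The only
outside facts used are Fano's inequality, the basic properties of entropy, and
the capacity of the point-to-point Gaussian channel~\cite{CT}.

\subsection{Document Organization}
Section~\ref{sec:setup} fixes the model, and Section~\ref{sec:summary}
summarizes the results. Section~\ref{sec:wyner} contains the proof
of~\eqref{eq:main}. Section~\ref{sec:region}, which is not needed for that
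proof, treats arbitrary message assignments. Sections~\ref{sec:discussion}
and~\ref{sec:conclusions} discuss the argument and conclude. The Appendix
covers unbounded fading.

\subsection{Related Work}
The closest work is~\cite{EAV} itself, and our coding scheme is the one given
there, written in different coordinates. Two of its auxiliary results
anticipate the form of our converse. A bound of $2M$ DoF on $2M+1$ consecutive
users is proved there for zero-forcing schemes~\cite[Theorem 6]{EAV}, and a
bound on pairs of users is proved for $M=1$~\cite[Lemma 5]{EAV}.

The entropy calculation in Lemma~\ref{lem:upper} is of a standard type: some
messages are decoded, and a missing output is then rebuilt up to noise. Such
arguments appear in~\cite{HMN}, and for Wyner networks with prescribed
transmit sets in~\cite{LSW,LLSW}. We follow the version
in~\cite[Theorem 1]{AEV}, which concerns generic fully connected channels and
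supplies the uninvolved messages as side information. Our contribution is to
apply this calculation to a single message, on an interval determined by the
gaps in that message's transmit set.

The later converse for an average backhaul constraint~\cite{BEV} is built on
the two lemmas of~\cite{EAV} that we avoid. For networks with link erasures
and $M=2$, zero-forcing is shown in~\cite{SKE} to be optimal when the
subnetworks have at most five users. We do not consider erasures.

\section{Problem Setup}\label{sec:setup}

Write $[K]=\{1,\ldots,K\}$. A set used as a subscript denotes the
corresponding collection of variables.

\subsection{Channel Model}
There are $K$ single-antenna transmitters and receivers, and in time slot $t$,
\begin{equation}\label{eq:channel}
Y_j(t)=H_{j,j}(t)X_j(t)+H_{j,j-1}(t)X_{j-1}(t)+Z_j(t),\qquad j\in[K],
\end{equation}
where $X_0=0$. The noises are independent standard complex Gaussian variables.
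(For real signals, all Gaussian entropy and rate expressions are halved.) Each
transmitter has average power at most $P$.

The coefficients are known to all nodes, and we fix their realization. In the
main text, we assume only that their magnitudes lie in $[\delta,1/\delta]$ for
some $\delta>0$. This holds almost surely for constant coefficients drawn from
a continuous distribution, and it allows bounded time variation. The Appendix
extends all results to coefficients drawn afresh in each slot from a
distribution with no such bounds.

\subsection{Cooperation Model}
The messages $W_1,\ldots,W_K$ are independent and uniform, and receiver $i$
wants $W_i$. The \emph{transmit set} $\cT_i\subseteq[K]$ lists the
transmitters that know $W_i$. Thus, over a block of $n$ slots, $X_j^n$ is a
function of $\{W_i:j\in\cT_i\}$. The \emph{cooperation order constraint} is
$|\cT_i|\le M$ for all $i$.

\subsection{Degrees of Freedom}
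The DoF region of a message assignment is the closure of the set of tuples
$d_i=\lim_{P\to\infty}R_i(P)/\log P$, where the rates $R_i(P)$ are achievable
with vanishing error probability. Let $\eta_1(K,M)$ be the largest value of
$\sum_i d_i$ over all assignments that meet the cooperation order constraint,
and let $\tau_1(M)=\lim_{K\to\infty}\eta_1(K,M)/K$. As in~\cite{EAV}, the
subscript records that a receiver has one interferer.

It is convenient to scale the coefficients away. In each slot, set
\[
\beta_1=1,\qquad \alpha_j=\beta_jH_{j,j},\qquad
\beta_{j+1}=-\alpha_j/H_{j+1,j},
\]
and rename $\alpha_jX_j$, $\beta_jY_j$ and $\beta_jZ_j$ as $X_j$, $Y_j$ and
$Z_j$. Then \eqref{eq:channel} becomes
\begin{equation}\label{eq:diff}
Y_j=X_j-X_{j-1}+Z_j,\qquad j\in[K].
\end{equation}
Each node can apply or undo its own scaling. Powers change by factors in
$[1/c,c]$, and the noise variances now lie in $[1/c,c]$, where $c\ge1$ depends
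only on $K$ and $\delta$. The DoF region is therefore unchanged, and we work
with~\eqref{eq:diff} from now on.

The average power of $Y_j$ is at most $4P+c$. Since the Gaussian distribution
maximizes entropy, and the logarithm is concave,
\begin{equation}\label{eq:single}
\h(Y_j^n)-\h(Z_j^n)\le n\log(4cP+c^2).
\end{equation}
In particular, $d_j\le1$ for every $j$. We call $1-d_j\ge0$ the \emph{loss} of
user $j$.

\section{Informal Summary of Results}\label{sec:summary}

Theorem~\ref{thm:main} shows that
\[
\eta_1(K,M)=K-\left\lfloor\frac{K+M}{2M+1}\right\rfloor
\]
for all $K$ and $M$, which gives~\eqref{eq:main}. Theorem~\ref{thm:region}
describes the DoF region of any fixed message assignment by at most one
interval inequality per user.

\subsection{Proof Techniques}
Both directions use the fact that the differences in~\eqref{eq:diff}
telescope. A codeword sent by a run of consecutive transmitters is heard only
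at the two ends of the run. Conversely, if a message is missing from
transmitters $a$ and $b$, then its contributions to receivers $a+1,\ldots,b$
add up to zero. It cannot reach one of these receivers without disturbing the
others.

\section{Wyner's Asymmetric Model}\label{sec:wyner}

\subsection{Prior Work}
With $\cT_i=\{i,\ldots,i+M-1\}$, the per user DoF are
$\frac{M}{M+1}$~\cite{LSW}. The converse for unrestricted placement
in~\cite{EAV} has three steps.
\begin{enumerate}
\item A graph is associated with each transmit set, and a modification of the
code shows that distant transmitters can be removed from the set
\cite[Lemma 2 and Corollary 3]{EAV}.
\item A general lemma bounds the sum DoF when all transmit signals can be
recovered from a subset of the receivers \cite[Lemma 4 and Appendix]{EAV}.
\item After the first $M$ transmitters are discarded, the hypothesis of that
lemma is checked by forward and backward recursions.
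\end{enumerate}
Below, the first step disappears, and Lemma~\ref{lem:upper} replaces the other
two.

\subsection{Example: $M=1$}
Take three users. If $W_2$ is stored at transmitter $2$, then
$Y_2+Y_3=X_3-X_1+Z_2+Z_3$ does not involve $W_2$. Given the other messages,
$Y_3$ is then as good as $Y_2$ up to noise, and Lemma~\ref{lem:upper} will
give $d_2+d_3\le1$. If $W_2$ is stored at transmitter $1$, the sum $Y_1+Y_2$
gives $d_1+d_2\le1$ in the same way. Otherwise $d_2=0$. In every case, one
degree of freedom is lost, wherever the other messages are stored.

\subsection{Achieving the DoF}
We use a set $\cN$ of inactive receivers. It may contain indices above $K$,
which stand for receivers that are absent.

\begin{lem}\label{lem:lower}
Let $\cN$ be a set of positive integers. Suppose that for each
$i\in[K]\setminus\cN$ there is an $r\in\cN$ such that $\cT_i$ contains all
$j\in[K]$ with $\min(i,r)\le j<\max(i,r)$. Then all users in
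$[K]\setminus\cN$ can simultaneously achieve one degree of freedom.
\end{lem}
\begin{IEEEproof}
Encode $W_i$ into a point-to-point codeword $S_i$ of power $P/K^2$. Each of
the indicated transmitters adds $S_i$ to its signal if $r>i$, and adds $-S_i$
if $r<i$. The power constraints hold. The contribution of $W_i$ to
$X_j-X_{j-1}$ is $S_i$ for $j=i$, is $-S_i$ for $j=r$, and is zero otherwise.
Hence $Y_i=S_i+Z_i$ for every $i\in[K]\setminus\cN$.
\end{IEEEproof}

\subsection{DoF Upper Bound}
The next lemma holds for every message assignment. Note that $0\notin\cT_i$,
so $a=0$ is always allowed.

\begin{lem}\label{lem:upper}
If $0\le a<i\le b\le K$ and $a,b\notin\cT_i$, then every point of the DoF
region satisfies
\begin{equation}\label{eq:loss}
\sum_{j=a+1}^{b}(1-d_j)\ge1.
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $\cJ=\{a+1,\ldots,b\}\setminus\{i\}$, and let $U$ consist of all messages
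other than $W_i$. The messages $W_\cJ$ are part of $U$ and are decodable from
$Y_\cJ^n$. The message $W_i$ is independent of $U$ and is decodable from
$Y_i^n$. By Fano's inequality and the chain rule,
\begin{align*}
n\sum_{j=a+1}^{b}R_j-o(n)
&\le I(U;Y_\cJ^n)+I(W_i;Y_\cJ^n,Y_i^n\mid U)\\
&=I(U,W_i;Y_\cJ^n)+I(W_i;Y_i^n\mid U,Y_\cJ^n).
\end{align*}
The first term on the last line equals $\h(Y_\cJ^n)-\h(Z_\cJ^n)$, which is at
most $n|\cJ|\log(4cP+c^2)$ by~\eqref{eq:single}. For the second term,
sum~\eqref{eq:diff} over the interval:
\begin{equation}\label{eq:telescope}
Y_i+\sum_{j\in\cJ}Y_j=X_b-X_a+\sum_{j=a+1}^{b}Z_j .
\end{equation}
Since $a,b\notin\cT_i$, both $X_a^n$ and $X_b^n$ are functions of $U$.
Therefore
\[
I(W_i;Y_i^n\mid U,Y_\cJ^n)=\h(Y_i^n\mid U,Y_\cJ^n)-\h(Z_i^n)
\le\h\Big(\sum_{j=a+1}^{b}Z_j^n\Big)-\h(Z_i^n)\le n\log(Kc^2).
\]
Divide by $n\log P$, and let $n$ and then $P$ tend to infinity. This gives
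$\sum_{j=a+1}^{b}d_j\le|\cJ|=b-a-1$.
\end{IEEEproof}

\begin{thm}\label{thm:main}
For all positive integers $K$ and $M$,
\[
\eta_1(K,M)=K-\left\lfloor\frac{K+M}{2M+1}\right\rfloor,
\qquad\text{and hence}\qquad \tau_1(M)=\frac{2M}{2M+1}.
\]
\end{thm}
\begin{IEEEproof}
Let $\cN$ be the set of positive integers congruent to $M+1$ modulo $2M+1$.
Then $|\cN\cap[K]|=\lfloor(K+M)/(2M+1)\rfloor$.

Every user is within distance $M$ of an element of $\cN$. So
Lemma~\ref{lem:lower} applies with transmit sets of size at most $M$, and
$K-|\cN\cap[K]|$ DoF are achievable.

For the converse, take any assignment of cooperation order at most $M$. Let
$r\in\cN\cap[K]$ and $i=r-M$. Each of the sets $\{i-M-1,\ldots,i-1\}$ and
$\{i,\ldots,i+M\}$ has $M+1$ elements, so it contains an index outside
$\cT_i$. Call these indices $a$ and $b$, choosing $a=0$ if $i=1$. By
Lemma~\ref{lem:upper}, the users in $\{r-2M,\ldots,r\}\cap[K]$ have total loss
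at least one. These groups of users are disjoint for different $r$, so the
network has total loss at least $|\cN\cap[K]|$.
\end{IEEEproof}

\section{Arbitrary Message Assignments}\label{sec:region}

The two lemmas also match when the assignment is fixed in advance. For each
$i\in[K]$, let
\[
a_i=\max\{j<i:j\notin\cT_i\},\qquad b_i=\min\{j\ge i:j\notin\cT_i\},
\]
so that $0\le a_i<i\le b_i\le K+1$. The proof below uses systematic
sampling~\cite{Madow} to build a fractional reuse schedule.

\begin{thm}\label{thm:region}
For any transmit sets, the DoF region is the set of $d\in[0,1]^K$ such that
\begin{equation}\label{eq:region}
\sum_{j=a_i+1}^{b_i}(1-d_j)\ge1\qquad\text{for every $i$ with $b_i\le K$.}
\end{equation}
It is achieved by time sharing among the zero-forcing schemes of
Lemma~\ref{lem:lower}.
\end{thm}
\begin{IEEEproof}
Necessity is Lemma~\ref{lem:upper}. For sufficiency, put $d_{K+1}=0$, so that
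the inequality in~\eqref{eq:region} holds for every $i\in[K]$. Let
$F_j=\sum_{k=1}^{j}(1-d_k)$. For $\theta\in[0,1)$, let $\cN_\theta$ be the set
of $j\in[K+1]$ for which $(F_{j-1},F_j]$ meets $\theta+\mathbb Z$.

Since $F_{b_i}-F_{a_i}\ge1$, there is an $r\in\cN_\theta$ with $a_i<r\le b_i$.
All transmitters strictly between $a_i$ and $b_i$ know $W_i$, so
Lemma~\ref{lem:lower} applies to $\cN_\theta$. For uniform $\theta$, user $j$
lies in $\cN_\theta$ with probability $F_j-F_{j-1}=1-d_j$. Time sharing among
the finitely many sets $\cN_\theta$, according to their probabilities,
achieves $d$.
\end{IEEEproof}

For example, the assignment $\cT_i=\{i,\ldots,i+M-1\}\cap[K]$ gives a loss of
one on every $M+1$ consecutive users. This recovers the value $\frac{M}{M+1}$
of~\cite{LSW}.

\section{Discussion}\label{sec:discussion}

\subsection{Message Assignment Strategy}
The converse in~\cite{EAV} bounds the whole network at once. Its
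reconstruction starts from transmitters that must be free of \emph{all} the
undecoded messages. A message stored far from its receiver could violate this
requirement, which is why the assignment must first be reduced. In
Lemma~\ref{lem:upper}, the transmitters $a$ and $b$ need only be free of
\emph{one} message, since all the others are conditioned on. Such transmitters
are found by counting. That distant copies of a message are useless is now a
consequence of Theorem~\ref{thm:region}, since the region depends on $\cT_i$
only through $a_i$ and $b_i$.

\subsection{Other Connectivity Patterns}
The rescaling to~\eqref{eq:diff} is possible because the connectivity graph is
a path. With two or more interferers per receiver, the graph has cycles, and
generic coefficients cannot be scaled away. We make no claim about those
networks, or about the fully connected channel also studied in~\cite{EAV}.

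\section{Conclusions}\label{sec:conclusions}

We derived the per user DoF $\frac{2M}{2M+1}$ of Wyner's asymmetric model from
a telescoping sum, the chain rule and the pigeonhole principle. The argument
has no boundary error, so it gives the sum DoF for every network size. It also
shows that zero-forcing with fractional reuse achieves the whole DoF region
under every message assignment.

\appendix[Unbounded Fading]

Suppose that the coefficients in~\eqref{eq:channel} are i.i.d.\ over time and
almost surely nonzero, with $\mathbb E\log(1+|H_{j,k}|^2)<\infty$. (Without
this moment condition, a single link has infinite capacity and the DoF are
undefined.) Call a slot \emph{bad} if some coefficient in it has magnitude
outside $[\delta,1/\delta]$, and \emph{good} otherwise. By the strong law of
large numbers, the following hold for almost every realization and all
$\delta\in\{\frac12,\frac13,\ldots\}$. The fraction of bad slots converges to
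a number $\gamma(\delta)$, which tends to $0$ with $\delta$. Also,
\[
\sum_{t=1}^n\log(1+g_j(t))=O(n),\qquad
g_j(t)=|H_{j,j}(t)|^2+|H_{j,j-1}(t)|^2 .
\]
Here $H_{1,0}=0$, and implied constants do not depend on $n$ or $P\ge1$.

For Lemma~\ref{lem:lower}, use only the good slots. Each active user achieves
$1-\gamma(\delta)$ DoF. Let $\delta\to0$ and use that the DoF region is
closed.

For the upper bounds, let $p_j(t)=\mathbb E|X_j(t)|^2+\mathbb E|X_{j-1}(t)|^2$
in the unscaled channel. For any nonempty set ${\cal B}$ of $m\le n$ slots,
the Cauchy--Schwarz inequality and concavity give
\begin{align}
\h(Y_j^{\cal B})-\h(Z_j^{\cal B})
&\le\sum_{t\in{\cal B}}\log\big(1+g_j(t)p_j(t)\big)\notag\\
&\le\sum_{t\in{\cal B}}\log(1+g_j(t))+m\log\Big(1+\frac{2Pn}{m}\Big)
\le m\log P+O(n).\label{eq:fading}
\end{align}
With ${\cal B}=[n]$, this replaces~\eqref{eq:single}. It gives $d_j\le1$ and
bounds the first term in the proof of Lemma~\ref{lem:upper} by
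$n|\cJ|\log P+O(n)$. For the second term, let ${\cal G}$ and ${\cal B}$ be the
sets of good and bad slots. Then
\[
\h(Y_i^n\mid U,Y_\cJ^n)-\h(Z_i^n)\le
\big[\h(Y_i^{\cal G}\mid U,Y_\cJ^n)-\h(Z_i^{\cal G})\big]
+\big[\h(Y_i^{\cal B})-\h(Z_i^{\cal B})\big].
\]
Rescaling the good slots and applying~\eqref{eq:telescope} bounds the first
bracket by $O(n)$. The second is at most $|{\cal B}|\log P+O(n)$
by~\eqref{eq:fading}. Hence $\sum_{j=a+1}^{b}d_j\le b-a-1+\gamma(\delta)$, and
letting $\delta\to0$ proves Lemma~\ref{lem:upper}. Both theorems then follow
as before.

\end{document}
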